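\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{que}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\rmM}{\mathrm{M}}
\newcommand{\rmC}{\mathrm{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\tmd}{\mathsf{TMD}}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\phi}{\varphi}
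\DeclareMathOperator{\Lim}{Lim}

\begin{document}

\title{Universal minimal flows of products\\ beyond tractable minimal dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when the universal minimal flow of a product $H\times K$ of topological groups is a highly proximal extension of $\rmM(H)\times \rmM(K)$. Basso and Zucker proved that this happens when one factor has tractable minimal dynamics, and they asked about the remaining case. We show that their hypothesis is not necessary. The Polish group $K$ of null sequences in the circle does not have tractable minimal dynamics, yet the conclusion holds for this $K$ and every $H$. For non-Archimedean $K$, we show that the conclusion holds for every $H$ exactly when $K$ has tractable minimal dynamics.
\end{abstract}

\section{Introduction}

Every topological group $G$ has a universal minimal flow $\rmM(G)$, and a basic problem in abstract topological dynamics is to describe how this flow behaves under the usual operations on groups. The problem is already delicate for direct products. The $(H\times K)$-flow $\rmM(H)\times \rmM(K)$ is minimal, so there is a factor map
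$$\pi\colon \rmM(H\times K)\to \rmM(H)\times \rmM(K),$$
and one would like to know how far $\pi$ is from an isomorphism.

In \cite{BZ_CAP}, Basso and Zucker introduced the CAP groups, which among Polish groups are those with metrizable universal minimal flow. They showed that $G$ is CAP iff $\rmM(G\times G)\cong \rmM(G)\times \rmM(G)$. In \cite{BZ_TMD}, they introduced the larger class $\tmd$ of groups with \emph{tractable minimal dynamics}. A Polish group belongs to $\tmd$ iff each of its minimal flows has a comeager orbit. In general, $G\in \tmd$ iff every ultracopower of $\rmM(G)$, in the sense of \cite{Zucker_Ults}, is a highly proximal extension of $\rmM(G)$. They proved that $\pi$ is highly proximal whenever $H$ or $K$ is in $\tmd$, so that $\rmM(H\times K)$ can then be recovered from $\rmM(H)\times \rmM(K)$ as its Gleason completion. To our knowledge, this is the most general product theorem available. Question~6.11 of \cite{BZ_TMD} asks about the remaining case, where neither factor is in $\tmd$. The analogy with CAP groups suggests that $\pi$ should then fail to be highly proximal, at least when $H = K$.

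In this paper, we show that this converse to the product theorem is false. In fact, one group outside $\tmd$ works for all $H$ at once. Write $c_0(\bbT)$ for the Polish group of sequences in the circle which converge to the identity, equipped with the supremum metric.

\begin{theorem*}
The group $K = c_0(\bbT)$ is not in $\tmd$. Nevertheless, for every topological group $H$, the map $\pi\colon \rmM(H\times K)\to \rmM(H)\times \rmM(K)$ is highly proximal.
\end{theorem*}

We prove this in Section~\ref{Section:Null}, with the circles replaced by any sequence of non-trivial compact connected Lie groups. These examples are connected, and there are no non-Archimedean ones. In Section~\ref{Section:NonArch}, we show that a non-Archimedean group $K$ is in $\tmd$ iff $\pi$ is highly proximal for every $H$. When $K$ is also separable, it is enough to test $H = \bbZ$.

The proof of the theorem uses limits along the Fubini powers of an ultrafilter. We approximate a point $z\in \bbT^\omega$ by members of $c_0(\bbT)$ which fade from $z$ to the identity in $q$ equal steps. We send the positions of the steps to infinity one at a time, then let $q\to \infty$. Each step is small in the supremum metric, so the outcome does not depend on the ultrafilter. This last point is an instance of the interlacing argument of Kalton \cite{Kalton} from the non-linear geometry of Banach spaces; slowly varying vectors play a related role in Gowers' theorem on Lipschitz functions on $c_0$ \cite{Gowers}. We use it to show that the limit is Baire measurable. This gives an equivariant, Baire measurable section from $\rmM(H)\times \bbT^\omega$ to $\rmM(H\times K)$, and such a section forces high proximality.

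\subsection{Notation and conventions}

Groups and spaces are assumed to be Hausdorff, and $e$ denotes the identity of any group. We write $\omega$ for the non-negative integers and $\bbT$ for the complex numbers of modulus one. Given a space $X$, we write $\op(X)$ for its collection of non-empty open subsets. When $X$ is compact, $\rmC(X)$ is the space of continuous real-valued functions on $X$.

A real-valued function is \emph{Baire measurable} if it is measurable for the $\sigma$-algebra of sets with the Baire property. Any function whose restriction to a comeager set is continuous is Baire measurable. So is the pointwise $\limsup$ of a bounded sequence of Baire measurable functions. No metrizability is needed for either statement.

A \emph{$G$-flow} is a non-empty compact space on which $G$ acts continuously. A \emph{$G$-map} is a continuous equivariant map, and a \emph{factor map} is a $G$-map which is onto. We will use the classical fact that any $G$-map from a minimal flow to $\rmM(G)$ is an isomorphism (see \cite{Auslander}).

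\section{Highly proximal extensions and products}
\label{Section:HP}

\begin{defin}[\cite{AG}]
\label{Def:HP}
A factor map $\pi\colon X\to Y$ between minimal $G$-flows is \emph{highly proximal} if every $A\in \op(X)$ contains a fiber of $\pi$. As $\pi$ is a closed map, it is equivalent to ask that every $A\in \op(X)$ contain $\pi^{-1}[B]$ for some $B\in \op(Y)$.
\end{defin}

If a composition $\psi\circ \pi$ of factor maps is highly proximal, then so is $\pi$, since each fiber of $\psi\circ\pi$ contains a fiber of $\pi$.

Any two factor maps $\pi_0, \pi_1\colon \rmM(G)\to Y$ differ by an automorphism of $\rmM(G)$. Indeed, a minimal subflow of $\{(x_0, x_1): \pi_0(x_0) = \pi_1(x_1)\}$ projects isomorphically onto both coordinates. Hence the next definition involves no choices.

\begin{defin}
\label{Def:Split}
A pair $(H, K)$ of topological groups \emph{splits} if some, equivalently every, factor map $\rmM(H\times K)\to \rmM(H)\times \rmM(K)$ is highly proximal.
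\end{defin}

Every minimal flow has a universal highly proximal extension, its \emph{Gleason completion} \cite{AG, Zucker_Ults}. Thus $(H, K)$ splits iff $\rmM(H\times K)$ is the Gleason completion of $\rmM(H)\times \rmM(K)$.

Of the equivalent descriptions of $\tmd$ in \cite{BZ_TMD}, we use the one given by Rosendal's criterion.

\begin{defin}
\label{Def:TMD}
A topological group $G$ is in $\tmd$ if for every neighborhood $U$ of $e$ and every $A\in \op(\rmM(G))$, there is $B\in \op(A)$ such that $UC_0\cap C_1\neq \emptyset$ for all $C_0, C_1\in \op(B)$.
\end{defin}

\begin{fact}[\cite{BZ_TMD}]
\label{Fact:TMD}
\mbox{}
\begin{enumerate}
\item A Polish group is in $\tmd$ iff each of its minimal flows has a comeager orbit.
\item No locally compact, non-compact group is in $\tmd$.
\item If $H\in \tmd$ or $K\in \tmd$, then $(H, K)$ splits.
\end{enumerate}
\end{fact}

We will verify high proximality using the following criterion.

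\begin{prop}
\label{Prop:Section}
Let $\pi\colon X\to Y$ be a factor map between minimal $G$-flows, and let $D\leq G$ be a dense subgroup. Suppose $s\colon Y\to X$ is a function satisfying the following:
\begin{enumerate}
\item $\pi\circ s = \mathrm{id}_Y$,
\item $s(gy) = gs(y)$ for every $g\in D$ and $y\in Y$,
\item $f\circ s$ is Baire measurable for every $f\in \rmC(X)$.
\end{enumerate}
Then $\pi$ is highly proximal.
\end{prop}

\begin{proof}
Set
$$X' = \bigcap\left\{\ol{s[R]}: R\subseteq Y\text{ comeager}\right\}.$$
By the Baire category theorem, this is a directed intersection of non-empty compact sets, so $X'\neq \emptyset$. Each $g\in D$ permutes the comeager subsets of $Y$, so item (2) shows that $X'$ is $D$-invariant. As $X'$ is closed, it is $G$-invariant, and minimality gives $X' = X$. In other words, $s[R]$ is dense in $X$ for every comeager $R\subseteq Y$.

Now fix $A\in \op(X)$. Choose $f\in \rmC(X)$ which vanishes off $A$ and takes the value $1$ somewhere, and set $P = \{y\in Y: f(s(y)) > 1/2\}$. The set $s[Y\setminus P]$ is not dense, so $P$ is non-meager. By item (3), $P$ has the Baire property. Hence there is $B\in \op(Y)$ with $B\setminus P$ meager.

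Consider the open set
$$N = \pi^{-1}[B]\cap \{x\in X: f(x) < 1/2\}.$$
If $s(y)\in N$, then $y\in B\setminus P$ by item (1). So $N$ misses the image under $s$ of a comeager set, and therefore $N = \emptyset$. It follows that $\pi^{-1}[B]\subseteq A$.
\end{proof}

\section{Fubini limits of staircases}
\label{Section:Fubini}

This section does not involve groups. We construct a limit operation which, like an ultralimit, is defined in every compact space, but which can be computed using only countable operations.

\begin{notation}
\label{Notation:Stairs}
Let $\Lambda$ be the set of finitely supported functions $\lambda\colon \omega\to [0, 1]$, equipped with the supremum metric. Given $N< \omega$, set $\Lambda_N = \{\lambda\in \Lambda: \lambda(i) = 1\text{ for all } i< N\}$. Given $q\geq 1$ and $\vec{n} = (n_1,\dots, n_q)\in \omega^q$, the \emph{staircase} $\lambda_{\vec{n}}\in \Lambda$ is defined by
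$$\lambda_{\vec{n}}(i) = \frac{1}{q}\cdot |\{1\leq j\leq q: i< n_j\}|.$$
If $\phi\colon \Lambda\to \bbR$ is bounded and $\delta > 0$, we set
\begin{align*}
\phi_q^+ &= \limsup_{n_1\to \infty}\cdots\limsup_{n_q\to \infty}\, \phi(\lambda_{\vec{n}}),\\
\phi_q^- &= \liminf_{n_1\to \infty}\cdots\liminf_{n_q\to \infty}\, \phi(\lambda_{\vec{n}}),\\
\osc_\phi(\delta) &= \sup\{|\phi(\lambda) - \phi(\mu)|: \lambda, \mu\in \Lambda,\ \|\lambda - \mu\|\leq \delta\}.
\end{align*}
\end{notation}

The next lemma is the form of Kalton's interlacing argument \cite{Kalton} that we need. It allows the two staircases to have different numbers of steps.

\begin{lemma}
\label{Lem:Interlace}
If $\phi\colon \Lambda\to \bbR$ is bounded and $p, q\geq r\geq 1$, then $\phi_p^+\leq \phi_q^- + \osc_\phi(1/r)$.
\end{lemma}

\begin{proof}
Fix $\epsilon > 0$. We choose $\vec{m}\in \omega^p$ and $\vec{n}\in \omega^q$ one entry at a time. Assign the time $j/p$ to the entry $m_j$ and the time $k/q$ to the entry $n_k$. We treat the entries in order of their times, breaking ties arbitrarily, and we make each entry larger than all those chosen before it.

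For $0\leq j\leq p$ and $0\leq k\leq q$, write
$$a_j = \limsup_{m_{j+1}\to\infty}\cdots \limsup_{m_p\to\infty}\,\phi(\lambda_{\vec{m}}), \qquad b_k = \liminf_{n_{k+1}\to\infty}\cdots \liminf_{n_q\to\infty}\,\phi(\lambda_{\vec{n}}).$$
So $a_j$ depends only on $m_1,\dots, m_j$, with $a_0 = \phi_p^+$ and $a_p = \phi(\lambda_{\vec{m}})$, and similarly for $b_k$. Once $m_1,\dots, m_{j-1}$ are fixed, we have $a_{j-1} = \limsup_{m_j} a_j$. Hence there are arbitrarily large $m_j$ with $a_j\geq a_{j-1} - \epsilon/p$. Likewise, there are arbitrarily large $n_k$ with $b_k\leq b_{k-1}+\epsilon/q$. Making such choices, we obtain
$$\phi(\lambda_{\vec{m}})\geq \phi_p^+ - \epsilon\quad \text{and}\quad \phi(\lambda_{\vec{n}})\leq \phi_q^- + \epsilon.$$

It remains to check that $\|\lambda_{\vec{m}} - \lambda_{\vec{n}}\|\leq 1/r$. Fix $i< \omega$. The entries which are at most $i$ form an initial segment of our ordering, say $m_1,\dots, m_j$ and $n_1,\dots, n_k$. Then $\lambda_{\vec{m}}(i) = 1 - j/p$ and $\lambda_{\vec{n}}(i) = 1 - k/q$. If $j> 0$ and $k< q$, then $m_j$ was chosen before $n_{k+1}$, so $j/p\leq (k+1)/q$. This inequality is trivial when $j = 0$ or $k = q$. Symmetrically, $k/q\leq (j+1)/p$. Hence $|j/p - k/q|\leq 1/r$.
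\end{proof}

Let $X$ be a compact space. We call $F\colon \Lambda\to X$ \emph{uniformly continuous} if $f\circ F$ is uniformly continuous for each $f\in \rmC(X)$. Fix a non-principal ultrafilter $\cU$ on $\omega$. Given $q\geq 1$, write
$$F_q = \lim_{n_1\to \cU}\cdots\lim_{n_q\to \cU} F(\lambda_{\vec{n}})\in X$$
for the limit of $F(\lambda_{\vec{n}})$ along the $q$-fold Fubini power $\cU\otimes\cdots\otimes \cU$.

\begin{prop}
\label{Prop:Lim}
Let $X$ be compact and $F\colon \Lambda\to X$ be uniformly continuous. Then the sequence $(F_q)_{q\geq 1}$ converges in $X$. Its limit, denoted $\Lim F$, satisfies the following.
\begin{enumerate}
\item For every $f\in \rmC(X)$, we have $f(\Lim F) = \lim_{q\to\infty} (f\circ F)_q^+$. In particular, $\Lim F$ does not depend on $\cU$.
\item If $Y$ is compact and $\psi\colon X\to Y$ is continuous, then $\psi(\Lim F) = \Lim (\psi\circ F)$.
\item For each $N< \omega$, the point $\Lim F$ belongs to $\ol{F[\Lambda_N]}$ and depends only on $F|_{\Lambda_N}$.
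\end{enumerate}
\end{prop}

\begin{proof}
Fix $f\in \rmC(X)$, and write $\phi = f\circ F$. For each $q$, we have $\phi_q^-\leq f(F_q)\leq \phi_q^+$. By Lemma~\ref{Lem:Interlace}, whenever $p, q\geq r$, we have
$$|f(F_p) - f(F_q)|\leq \osc_\phi(1/r)\quad\text{and}\quad |f(F_q) - \phi_q^+|\leq \osc_\phi(1/r).$$
As $\osc_\phi(1/r)\to 0$, the sequences $(f(F_q))_q$ and $(\phi_q^+)_q$ converge to a common limit. Since $\rmC(X)$ separates points, $(F_q)_q$ has only one cluster point, so it converges by compactness. This also proves (1).

Item (2) holds because continuous maps preserve ultralimits and limits. For (3), note that $\lambda_{\vec{n}}\in \Lambda_N$ as soon as every entry of $\vec{n}$ is at least $N$.
\end{proof}

\section{Groups of null sequences}
\label{Section:Null}

Throughout this section, fix a sequence $\la L_i: i< \omega\ra$ of non-trivial compact connected Lie groups. Equip each $L_i$ with the distance $d_i$ of a bi-invariant Riemannian metric, scaled to have diameter $1$. Let $L = \prod_{i< \omega} L_i$ with its compact product topology, and set
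$$K = \{k\in L: d_i(k_i, e)\to 0\}, \qquad d(k, k') = \sup_{i<\omega} d_i(k_i, k'_i).$$
We give $K$ the topology of the complete, bi-invariant metric $d$. The subgroup $K_0$ of finitely supported elements is separable and dense, so $K$ is Polish. When every $L_i$ is the circle, $K$ is the group $c_0(\bbT)$ considered by Rolewicz \cite{Rolewicz}.

The inclusion $K\to L$ is a continuous homomorphism with dense image. Hence left multiplication makes $L$ a minimal $K$-flow.

\begin{prop}
\label{Prop:Not_TMD}
Every $K$-orbit in $L$ is meager. In particular, $K\notin \tmd$.
\end{prop}

\begin{proof}
For each $N< \omega$, the set $\{z\in L: d_i(z_i, e)\leq 1/2\text{ for all } i\geq N\}$ is closed and nowhere dense in $L$. These sets cover $K$, so $K$ and each of its cosets $Kz$ is meager in $L$. Now apply Fact~\ref{Fact:TMD}(1).
\end{proof}

\begin{notation}
\label{Notation:Geodesic}
For each $i< \omega$ and $a\in L_i$, fix a minimizing geodesic $t\mapsto a^t$ from $e$ to $a$, parametrized by $[0, 1]$ at constant speed. Given $z\in L$ and $\lambda\in \Lambda$, we set
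$$z^\lambda = \la z_i^{\lambda(i)}: i< \omega\ra\in K_0.$$
The cut locus of $e$ in $L_i$ is closed and nowhere dense; for the circle, it is a single point. Off the cut locus, the minimizing geodesic is unique, and $a\mapsto a^t$ is continuous for each $t$. Let $L^*\subseteq L$ be the set of those $z$ with no coordinate in the corresponding cut locus. The complement of $L^*$ is a countable union of closed nowhere dense sets.
\end{notation}

We record the three properties of this notation that we will use. Each is checked coordinatewise.
\begin{enumerate}
\item[(a)] For $z\in L$ and $\lambda, \mu\in \Lambda$, we have $d(z^\lambda, z^\mu)\leq \|\lambda - \mu\|$.
\item[(b)] For fixed $\lambda\in \Lambda$, the map $z\mapsto z^\lambda$ is continuous from $L^*$ to $K$. This uses that $\lambda$ has finite support.
\item[(c)] If $\lambda\in \Lambda_N$, then $z^\lambda$ and $z$ agree in all coordinates $i< N$. If in addition $k\in K_0$ has $k_i = e$ for all $i\geq N$, then $(kz)^\lambda = kz^\lambda$.
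\end{enumerate}

Let $X$ be a $K$-flow, $x\in X$, and $z\in L$. For each $f\in \rmC(X)$, compactness of $X$ gives $\sup_{x'\in X}|f(kx') - f(x')|\to 0$ as $k\to e$. By (a), we have $d(z^\lambda(z^\mu)^{-1}, e)\leq \|\lambda - \mu\|$. It follows that $\lambda\mapsto z^\lambda x$ is a uniformly continuous map from $\Lambda$ to $X$, so Proposition~\ref{Prop:Lim} applies to it.

\begin{defin}
\label{Def:Star}
Given a $K$-flow $X$, $x\in X$, and $z\in L$, we set
$$z*x = \Lim\, (\lambda\mapsto z^\lambda x)\in X.$$
\end{defin}

We do not claim that $*$ is an action of $L$. The following properties will suffice.

\begin{prop}
\label{Prop:Star}
Let $X$ be a $K$-flow, $x\in X$, and $z\in L$.
\begin{enumerate}
\item If $\psi\colon X\to X'$ is a $K$-map, then $\psi(z*x) = z*\psi(x)$.
\item If $k\in K_0$, then $(kz)*x = k(z*x)$.
\item If $K$ acts trivially on $X$, then $z*x = x$. If $X = L$, then $z*x = zx$.
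\item If $Y\subseteq X$ is closed and $f\in \rmC(X)$, then the function $(y, z)\mapsto f(z*y)$ is Baire measurable on the space $Y\times L$.
\end{enumerate}
\end{prop}

\begin{proof}
Item (1) follows from Proposition~\ref{Prop:Lim}(2).

For (2), choose $N$ with $k_i = e$ for all $i\geq N$. By (c), the maps $\lambda\mapsto (kz)^\lambda x$ and $\lambda\mapsto k(z^\lambda x)$ agree on $\Lambda_N$. So they have the same limit by Proposition~\ref{Prop:Lim}(3), and the limit of the second map is $k(z*x)$ by Proposition~\ref{Prop:Lim}(2).

The first statement of (3) is clear. For the second, $z^\lambda x$ agrees with $zx$ in the first $N$ coordinates whenever $\lambda\in \Lambda_N$. By Proposition~\ref{Prop:Lim}(3), so does $z*x$, and $N$ is arbitrary.

For (4), first fix $\lambda\in \Lambda$. By (b), the function $(y, z)\mapsto f(z^\lambda y)$ is continuous on $Y\times L^*$. This set is comeager in $Y\times L$, so the function is Baire measurable. By Proposition~\ref{Prop:Lim}(1), we have
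$$f(z*y) = \lim_{q\to \infty}\,\limsup_{n_1\to\infty}\cdots\limsup_{n_q\to\infty}\, f(z^{\lambda_{\vec{n}}}y),$$
and each operation on the right preserves Baire measurability.
\end{proof}

\begin{theorem}
\label{Thm:Main}
For every topological group $H$, every factor map $\rmM(H\times K)\to \rmM(H)\times L$ is highly proximal. In particular, $(H, K)$ splits.
\end{theorem}

\begin{proof}
Write $X = \rmM(H\times K)$, and let $\pi = (\pi_H, \pi_L)\colon X\to \rmM(H)\times L$ be a factor map. Here $K$ acts trivially on $\rmM(H)$ and $H$ acts trivially on $L$. The set $\pi_L^{-1}[\{e\}]$ is non-empty, closed, and $H$-invariant, so it contains a minimal $H$-subflow $Y$. Then $\pi_H|_Y$ is an $H$-map from a minimal flow to $\rmM(H)$, hence an isomorphism. Let $\iota\colon \rmM(H)\to Y$ be its inverse, and define
$$s\colon \rmM(H)\times L\to X, \qquad s(y, z) = z*\iota(y).$$
We check the hypotheses of Proposition~\ref{Prop:Section} for the dense subgroup $H\times K_0\leq H\times K$.

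Both $\pi_H$ and $\pi_L$ are $K$-maps. So items (1) and (3) of Proposition~\ref{Prop:Star} give
$$\pi_H(s(y, z)) = z*y = y\quad \text{and}\quad \pi_L(s(y, z)) = z*e = z.$$
Thus $\pi\circ s$ is the identity.

Each $h\in H$ acts on $X$ as a $K$-map, so Proposition~\ref{Prop:Star}(1) gives
$$h\cdot s(y, z) = z*(h\iota(y)) = z*\iota(hy) = s(hy, z).$$
For $k\in K_0$, Proposition~\ref{Prop:Star}(2) gives $k\cdot s(y, z) = s(y, kz)$.

Finally, since $\iota$ is a homeomorphism onto $Y$, Proposition~\ref{Prop:Star}(4) shows that $f\circ s$ is Baire measurable for every $f\in \rmC(X)$. Hence $\pi$ is highly proximal.

For the last statement, let $\pi'\colon X\to \rmM(H)\times \rmM(K)$ and $\psi\colon \rmM(K)\to L$ be factor maps. We have just shown that $(\mathrm{id}\times \psi)\circ \pi'$ is highly proximal, so $\pi'$ is as well.
\end{proof}

Combining Theorem~\ref{Thm:Main} with Proposition~\ref{Prop:Not_TMD} and Fact~\ref{Fact:TMD}(2), we see that the converse of Fact~\ref{Fact:TMD}(3) fails.

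\begin{cor}
\label{Cor:Question}
There are Abelian Polish groups $H, K\notin \tmd$ such that $\rmM(H\times K)$ is a highly proximal extension of $\rmM(H)\times \rmM(K)$. One can take $H = K = c_0(\bbT)$, or $H = \bbZ$ and $K = c_0(\bbT)$.
\end{cor}

In particular, the characterization of CAP groups by their squares from \cite{BZ_CAP} does not carry over to $\tmd$ with highly proximal maps in place of isomorphisms.

\begin{rem}
Applying Definition~\ref{Def:Star} to the base point of the Samuel compactification $\mathrm{Sa}(K)$ gives points $p_z = z*e\in \mathrm{Sa}(K)$. By Proposition~\ref{Prop:Star}, we have $p_zx = z*x$ in every $K$-flow, and $p_z\notin K$ whenever $z\notin K$. By Proposition~\ref{Prop:Lim}(1), $p_z$ acts as a Borel map on every metrizable $K$-flow. This cannot happen for $\bbZ$. A non-principal ultrafilter is not a Borel set, so no point of $\beta\bbZ\setminus \bbZ$ acts as a Borel map on the shift $2^{\bbZ}$; see Glasner \cite{Glasner}.
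\end{rem}

\section{Non-Archimedean groups}
\label{Section:NonArch}

From now on, $K$ is no longer the group from Section~\ref{Section:Null}. Recall that a topological group is \emph{non-Archimedean} if its open subgroups form a base at the identity. In this section, we show that such a group splits with every $H$ only if it is in $\tmd$. We will use that universal minimal flows are Gleason complete.

\begin{fact}[\cite{Zucker_MHP, Zucker_Ults}]
\label{Fact:Gleason}
Let $G$ be a topological group. For every $C\in \op(\rmM(G))$ and every neighborhood $U$ of $e$, we have $\ol{C}\subseteq \mathrm{Int}(\ol{UC})$. In particular, if $V\leq G$ is an open subgroup, then $\ol{VC}$ is clopen.
\end{fact}

The obstruction to splitting comes from a skew product. Given a discrete Abelian group $H$, we write $\widehat{H}$ for its compact dual group and $\la \chi, h\ra\in \bbT$ for the pairing.

\begin{lemma}
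\label{Lem:Skew}
Let $K$ be a topological group, $V\leq K$ an open subgroup, and $H$ a discrete Abelian group. Suppose there are $A\in \op(\rmM(K))$ and a continuous, $V$-invariant map $\theta\colon \rmM(K)\to \widehat{H}$ which is non-constant on every $B\in \op(A)$. Then $(H, K)$ does not split.
\end{lemma}

\begin{proof}
Let $\Omega\subseteq \bbT^K$ be the compact space of functions $w$ with $w(vk) = w(k)$ for all $v\in V$ and $k\in K$. Let $K$ act on $\Omega$ by $(gw)(k) = w(kg)$. This action is continuous, since $(gw)(k) = w(kg_0)$ for all $g$ in the open set $k^{-1}Vkg_0$.

Let $K$ act diagonally on $\rmM(K)\times \Omega$, and let $H$ act by
$$h(x, w) = (x, w'),\qquad w'(k) = \la \theta(kx), h\ra\, w(k).$$
We have $w'\in \Omega$ because $\theta$ is $V$-invariant. The two actions commute: in either order, $g\in K$ and $h\in H$ send $(x, w)$ to the pair consisting of $gx$ and the function $k\mapsto \la \theta(kgx), h\ra w(kg)$. So $\rmM(K)\times \Omega$ is an $(H\times K)$-flow.

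Write $X = \rmM(H\times K)$. By universality, there are $(H\times K)$-maps
$$(\pi_K, \psi)\colon X\to \rmM(K)\times \Omega\quad\text{and}\quad \pi_H\colon X\to \rmM(H),$$
where $K$ acts trivially on $\rmM(H)$. Then $\pi = (\pi_H, \pi_K)$ is a factor map onto $\rmM(H)\times \rmM(K)$. Define the continuous function $f\colon X\to \bbT$ by $f(\xi) = \psi(\xi)(e)$. For $h\in H$ and $\xi\in X$, we have
$$f(h\xi) = \la \theta(\pi_K(\xi)), h\ra f(\xi).$$

Towards a contradiction, suppose that $\pi$ is highly proximal. Choose $D\in \op(\pi_K^{-1}[A])$ such that $f[D]$ has diameter at most $1/2$ in the complex plane. There are $O\in \op(\rmM(H))$ and $B\in \op(\rmM(K))$ with $\pi^{-1}[O\times B]\subseteq D$, and necessarily $B\subseteq A$. Fix $y\in O$, and set $S = \{h\in H: hy\in O\}$. Given $x\in B$, pick $\xi\in X$ with $\pi(\xi) = (y, x)$. For $h\in S$, both $\xi$ and $h\xi$ belong to $D$. Therefore
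\begin{equation}
\label{Eq:Characters}
|\la \theta(x), h\ra - 1|\leq 1/2\quad \text{for all } x\in B\text{ and } h\in S.
\end{equation}

Let $m$ be an invariant mean on $H$. As $\rmM(H)$ is minimal, finitely many translates of $S$ cover $H$, so $m(1_S) > 0$. The set $\theta[B]$ is infinite, since otherwise the fibers of $\theta|_B$ would be open. Given $n\geq 1$, choose distinct $\chi_1,\dots, \chi_n\in \theta[B]$. By invariance, $m$ vanishes on every non-trivial character. By \eqref{Eq:Characters}, the real part of $\chi_1+\cdots+\chi_n$ is at least $n/2$ on $S$. Hence
$$n = m\left(|\chi_1+\cdots+\chi_n|^2\right)\geq m(1_S)\cdot n^2/4,$$
which is impossible for large $n$.
\end{proof}

\begin{theorem}
\label{Thm:NonArch}
For a non-Archimedean group $K$, the following are equivalent.
\begin{enumerate}
\item $K\in \tmd$.
\item $(H, K)$ splits for every topological group $H$.
\item $(H, K)$ splits for every discrete Abelian group $H$.
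\end{enumerate}
If $K$ is separable, these are also equivalent to:
\begin{enumerate}
\item[4.] $(H, K)$ splits for some countably infinite discrete Abelian group $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow (2)$ is Fact~\ref{Fact:TMD}(3), and $(2)$ clearly implies $(3)$ and $(4)$.
\vspace{3 mm}

$\neg(1)\Rightarrow \neg(3)$: Let $U$ and $A\in \op(\rmM(K))$ witness the failure of Definition~\ref{Def:TMD}, and let $V\subseteq U$ be an open subgroup. Let $\cB$ be the Boolean algebra of $V$-invariant clopen subsets of $\rmM(K)$. Say that $b\in \cB$ \emph{cuts} a set $B$ if both $B\cap b$ and $B\setminus b$ are non-empty.

Every $B\in \op(A)$ is cut by some member of $\cB$. Indeed, there are $C_0, C_1\in \op(B)$ with $VC_0\cap C_1 = \emptyset$. The set $\ol{VC_0}$ belongs to $\cB$ by Fact~\ref{Fact:Gleason}, contains $C_0$, and misses $C_1$.

Let $H$ be the discrete group $\cB$ under symmetric difference. Define $\theta\colon \rmM(K)\to \widehat{H}$ by setting $\la \theta(x), b\ra = -1$ if $x\in b$ and $\la \theta(x), b\ra = 1$ otherwise. Then $\theta$ is continuous, $V$-invariant, and non-constant on every $B\in \op(A)$. By Lemma~\ref{Lem:Skew}, $(H, K)$ does not split.
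\vspace{3 mm}

$\neg(1)\Rightarrow \neg(4)$: Keep $A$, $V$, and $\cB$ as above. Since $K$ is separable, $\rmM(K)$ has a countable dense subset $Q$. For each two-element subset of $Q$ which is cut by some member of $\cB$, choose one such member. List the chosen sets as $\la b_n: n< \omega\ra$.

Suppose $B\in \op(A)$, and let $b\in \cB$ cut $B$. Both $B\cap b$ and $B\setminus b$ are open, so both meet $Q$. Hence some $b_n$ cuts $B$. Thus the continuous, $V$-invariant map
$$\theta_0\colon \rmM(K)\to 2^\omega, \qquad \theta_0(x) = \la 1_{b_n}(x): n< \omega\ra,$$
is non-constant on every $B\in \op(A)$.

If $H$ is any countably infinite discrete Abelian group, then $\widehat{H}$ is a compact metrizable space without isolated points, so it contains a copy of $2^\omega$. Composing $\theta_0$ with such an embedding, Lemma~\ref{Lem:Skew} shows that $(H, K)$ does not split.
\end{proof}

\begin{cor}
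\label{Cor:GPP}
Let $K$ be a closed subgroup of $S_\infty$. Then every minimal $K$-flow has a comeager orbit iff $\rmM(\bbZ\times K)$ is a highly proximal extension of $\rmM(\bbZ)\times \rmM(K)$.
\end{cor}

By Corollary~\ref{Cor:Question}, this equivalence fails for general Polish groups. So the groups which split with every $H$ form a class strictly larger than $\tmd$, with the same non-Archimedean members. We finish with a question about this class.

\begin{que}
Is there an intrinsic description of those $K$ such that $(H, K)$ splits for every $H$? If $K$ is Polish and $(\bbZ, K)$ splits, must $(H, K)$ split for every $H$?
\end{que}

\end{document}
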